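\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amscd}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\cI}{\mathcal I}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cK}{\mathcal K}
\newcommand{\cM}{\mathcal M}
\newcommand{\cP}{\mathcal P}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\Zz}{\mathbb Z}
\newcommand{\mfa}{\mathfrak a}
\newcommand{\mfk}{\mathfrak k}
\newcommand{\mfp}{\mathfrak p}
\newcommand{\reg}{^\times}

\begin{document}

\title[K-theory for $ax+b$-semigroups]{K-theory for C*-algebras of $ax+b$-semigroups\\ without the Baum--Connes conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of X.~Li's K-theory formulas for the left and right C*-algebras of the $ax+b$-semigroup over a countable Krull ring. The Baum--Connes conjecture and equivariant KK-theory are replaced by a chain condition and the Pimsner--Voiculescu sequence. The proof treats both algebras at once, and it works for every countable integral domain satisfying the independence condition.
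\end{abstract}

\maketitle

\setlength{\parindent}{0pt} \setlength{\parskip}{0.3cm}

\section{Introduction}

The maps $t \mapsto b+at$ with $a \neq 0$ over an integral domain $R$ form a semigroup $R \rtimes R\reg$. Its left and right regular representations generate two C*-algebras, $C^*_\lambda(R \rtimes R\reg)$ and $C^*_\rho(R \rtimes R\reg)$. Cuntz, Echterhoff and Li computed their K-theory for Dedekind domains \cite{CEL1,CEL2}, and Li extended the computation to Krull rings \cite{Li1}.

The aim of this paper is to give an elementary proof of Li's result.

\begin{theorem}[{\cite[Theorem~1.1]{Li1}}]
\label{main}
Suppose that $R$ is a countable Krull ring. Write $R^*$ for its unit group and $C(R)$ for its divisor class group, and choose a divisorial ideal $\mfa_\mfk$ in each class $\mfk \in C(R)$. Then
\begin{align*}
 K_*(C^*_\lambda(R \rtimes R\reg)) &\cong \bigoplus_{\mfk \in C(R)} K_*(C^*(\mfa_\mfk \rtimes R^*)),\\
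 K_*(C^*_\rho(R \rtimes R\reg)) &\cong \bigoplus_{\mfk \in C(R)} K_*(C^*(\mfa_{\mfk^{-1}} \rtimes R^*)).
\end{align*}
Hence the two algebras have isomorphic K-theory.
\end{theorem}

The same proof gives the more general formulas of \cite[Theorem~4.1]{Li1} (Theorem~\ref{K} below) and the K-theoretic part of \cite[Theorem~1.4]{Li1}. We do not discuss the results of \cite{Li1} on primitive ideals and pure infiniteness.

Let us recall the original argument. Put $G = Q \rtimes Q\reg$, where $Q$ is the quotient field of $R$. Each of the two algebras is a full corner in a crossed product $D \rtimes G$ with $D$ commutative. There are a discrete $G$-set $\cJ$ and an equivariant homomorphism $\Phi \colon c_0(\cJ) \to \cK \otimes D$, and the difficulty is to show that $\Phi \rtimes G$ induces an isomorphism in K-theory. For this, \cite{Li1} quotes \cite[Corollary~4.9]{CEL2}. That result is proved by treating the finite subgroups of $G$ in equivariant KK-theory and then applying the going-down principle \cite{CEO}. The last step needs the Baum--Connes conjecture with coefficients for $G$, which is supplied by the Higson--Kasparov theorem \cite{HK}. The later generalizations \cite{Li2,Mi,LM} also rest on the Baum--Connes conjecture. Analogous results for certain algebraic invariants are obtained in \cite{CoLi} without isomorphism conjectures.

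Our proof uses none of this machinery. Instead of finite subgroups, we begin with the large subgroup $Q \rtimes \mu$, where $\mu$ is the group of roots of unity in $Q$. There are two steps.
\begin{itemize}
\item On a part of $\cJ$ satisfying the descending chain condition, the five lemma shows that $\Phi$ induces an isomorphism for any subgroup preserving that part, finite or not (Lemma~\ref{dcc}). Since finitely generated abelian groups are noetherian, this settles the case of $Q \rtimes \mu$ (Lemma~\ref{base}).
\item Since $Q\reg/\mu$ is torsion-free abelian, the Pimsner--Voiculescu sequence takes us from $Q \rtimes \mu$ to $G$.
\end{itemize}

The closest precursor is a remark of Cuntz \cite[\S~4]{Cu}. He states, without details, that the left algebra of a ring of algebraic integers can be handled directly by the method of \cite{CuLi}, which carries an isomorphism through successive crossed products by $\Zz$. Our second step is that method. What we add is the first step, which covers the right algebra as well as the left one and needs no finiteness assumption on the rings $R/aR$. The filtration used there is modelled on the classical principal series of an inverse semigroup (compare \cite{Mu}). The corner description, the map $\Phi$, the independence condition and the results of \S~\ref{sec-pre} are due to \cite{CEL1,CEL2,Li1}. We prove what we need of them, so that only textbook results are quoted.

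In \S~\ref{sec-pre} we describe the crossed product and the $G$-set $\cJ$. The two steps are carried out in \S~\ref{sec-K}.

\section{Preliminaries}
\label{sec-pre}

All crossed products below are taken by countable solvable groups. Thus full and reduced crossed products agree, and they preserve inclusions and short exact sequences. A \emph{K-isomorphism} is a $*$-homomorphism which induces isomorphisms on $K_0$ and $K_1$. We use four standard facts about separable C*-algebras; see \cite{Bla}, and also \cite{Br} for (F3) and \cite{PV} for (F4).
\begin{enumerate}
\item[(F1)] K-theory commutes with inductive limits.
\item[(F2)] If a morphism of short exact sequences is a K-isomorphism on the ideals and on the quotients, then it is one on the middle terms.
\item[(F3)] If $p$ is a projection in the multiplier algebra of $A$ which is full, i.e., $ApA$ has dense span in $A$, then the inclusion $pAp \to A$ is a K-isomorphism.
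\item[(F4)] If $\varphi$ is a $\Zz$-equivariant K-isomorphism, then $\varphi \rtimes \Zz$ is a K-isomorphism.
\end{enumerate}
Here (F2) and (F4) are the five lemma, applied to the six-term sequence and to the Pimsner--Voiculescu sequence respectively.

\subsection{Semigroup C*-algebras}
\label{sec-semi}

Let $S$ be a submonoid of a countable solvable group $G$. The algebras $C^*_\lambda(S)$ and $C^*_\rho(S)$ are generated by the isometries $\lambda(s)\varepsilon_x = \varepsilon_{sx}$ and $\rho(s)\varepsilon_x = \varepsilon_{xs}$ of $\ell^2 S$, respectively. The unitary $\varepsilon_x \mapsto \varepsilon_{x^{-1}}$ identifies $C^*_\rho(S)$ with $C^*_\lambda(S^{-1})$, so it is enough to consider left algebras.

Let $\cJ$ be the family of non-empty sets of the form $g_1S \cap \dots \cap g_nS$, where $n \geq 1$ and $g_i \in G$. Write $E_X$ for the characteristic function of $X \subseteq G$, and put
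\[
 D = \overline{\operatorname{span}}\,\{E_X : X \in \cJ\} \subseteq \ell^\infty G .
\]
This C*-algebra is invariant under left translation. We represent $D \rtimes G$ on $\ell^2 G$ by multiplication operators and the left translations $u_g$. This representation is faithful, because the regular representation induced from the sum of all point evaluations of $D$ is a multiple of it. Put $T_g = E_S u_g E_S$, viewed also as an operator on $\ell^2 S$.

\begin{lemma}
\label{corner}
The projection $E_S$ is full in $D \rtimes G$. If $T_g \in C^*_\lambda(S)$ for all $g \in G$, then $C^*_\lambda(S) = E_S(D \rtimes G)E_S$.
\end{lemma}
\begin{proof}
Let $X = g_1S \cap \dots \cap g_nS$. Then $E_X \leq u_{g_1}E_Su_{g_1}^*$, which gives fullness. The corner contains $\lambda(s) = T_s$ for $s \in S$. Since $T_hT_h^* = E_{S \cap hS}$, it is the closed span of the elements $E_SE_Xu_gE_S = T_{g_1}T_{g_1}^* \dotsm T_{g_n}T_{g_n}^*T_g$.
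\end{proof}

\subsection{The case of $ax+b$-semigroups}

From now on, $R$ is a countable integral domain with quotient field $Q$, and $M\reg = M \setminus \{0\}$ for $M \subseteq Q$. Let $G = Q \rtimes Q\reg$, with product $(b,a)(d,c) = (b+ad,ac)$, and let $P = R \rtimes R\reg$. We fix a sign $\sigma = \pm 1$ and apply \S~\ref{sec-semi} to $S = P^\sigma$. So $C^*_\lambda(S)$ is $C^*_\lambda(P)$ for $\sigma = 1$ and $C^*_\rho(P)$ for $\sigma = -1$.

Let $\cI$ be the set of fractional ideals $a_1R \cap \dots \cap a_nR$, where $n \geq 1$ and $a_i \in Q\reg$. They are all non-zero. For an element or a subset $M$ of $Q$, let $(R:M) = \{x \in Q : xM \subseteq R\}$. For $I \in \cI$, we write
\[
 I^{1} = I, \qquad I^{-1} = (R:I), \qquad Q\reg_I = \{a \in Q\reg : aI = I\}.
\]

\begin{definition}
The ring $R$ satisfies the \emph{independence condition} if no member of $\cI$ is a finite union of strictly smaller members of $\cI$.
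\end{definition}

In \cite{Li1} this is required only for members contained in $R$, which is equivalent by rescaling.

For $q \in Q$ and $I \in \cI$, put
\[
 X(q,I) =
 \begin{cases}
  \{(b,a) \in G : a \in I,\ b-q \in I\} & \text{if } \sigma = 1,\\
  \{(b,a) \in G : a^{-1} \in I,\ b-q \in aR\} & \text{if } \sigma = -1.
 \end{cases}
\]
Then $S = X(0,R)$, and the definition gives
\begin{align}
 (b,a)X(q,I) &= X(b+aq,\,a^\sigma I), \label{act}\\
 X(q,I) \cap X(r,J) &= X(t,\,I \cap J) && \text{if } \sigma = 1, \label{cap+}\\
 X(q,I) \cap X(r,J) &= X\big(q,\,I \cap J \cap (R:q-r)\big) && \text{if } \sigma = -1. \label{cap-}
\end{align}
In \eqref{cap+}, $t$ is any element of $(q+I) \cap (r+J)$, and the left-hand side is empty if there is none. For \eqref{cap-}, note that when $b-q \in aR$, the condition $b-r \in aR$ is equivalent to $a^{-1} \in (R:q-r)$.

\begin{lemma}
\label{J}
We have $\cJ = \{X(q,I) : q \in Q,\ I \in \cI\}$, and the following hold.
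\begin{enumerate}
\item[(a)] The set $X = X(q,I)$ determines the ideal $I$, which we denote by $I_X$. If $Y \subsetneq X$ in $\cJ$, then $I_Y \subsetneq I_X$.
\item[(b)] As $I$ runs through representatives of $Q\reg \backslash \cI$, the sets $X(0,I)$ run through representatives of $G \backslash \cJ$. The stabilizer of $X(0,I)$ is $I^\sigma \rtimes Q\reg_I$.
\item[(c)] If $R$ satisfies the independence condition, then no member of $\cJ$ is a finite union of strictly smaller members of $\cJ$.
\end{enumerate}
\end{lemma}
\begin{proof}
By \eqref{act}--\eqref{cap-}, every member of $\cJ$ has the form $X(q,I)$. Conversely, if $I = \bigcap_i a_iR$, then $X(q,I) = \bigcap_i (q,a_i^\sigma)S$, and this set contains $(q,c^\sigma)$ for all $c \in I\reg$. So it lies in $\cJ$, and $I\reg = \{a^\sigma : (b,a) \in X(q,I)\}$. Thus $I_X$ is well defined and monotone in $X$. Moreover,
\[
 X(r,I) \subseteq X(q,I) \ \Longrightarrow\ r-q \in I^\sigma \ \Longrightarrow\ X(r,I) = X(q,I).
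\]
The first implication is seen by testing on the points $(r,c^\sigma)$ with $c \in I\reg$, and the second is immediate from the definition. This proves (a) and, together with \eqref{act}, also (b).

For (c), let $Y_1, \dots, Y_n \subsetneq X(q,I)$ be members of $\cJ$. By (a) and independence, some $c \in I\reg$ lies in no $I_{Y_i}$. Then $(q,c^\sigma)$ lies in $X(q,I)$ but in no $Y_i$.
\end{proof}

\begin{lemma}
\label{toeplitz}
We have $T_g \in C^*_\lambda(S)$ for all $g \in G$.
\end{lemma}
\begin{proof}
Since $T_gT_h = E_{gS}T_{gh}$, we have $T_{gh} = T_gT_h$ whenever $S \cap ghS \subseteq gS$. In particular $T_{s^{-1}t} = \lambda(s)^*\lambda(t)$ for $s,t \in S$, so the claim holds on $S^{-1}S$. If $\sigma = 1$, clearing denominators shows that $S^{-1}S = G$.

If $\sigma = -1$, then $S^{-1}S = PP^{-1}$ contains $R \times Q\reg$. Any other element $(b,a)$ has $b \neq 0$ and is the product $(0,b)(1,a/b)$ of two elements of $R \times Q\reg$. By \eqref{act} and \eqref{cap-}, $S \cap (b,a)S \subseteq X(0,b^{-1}R) = (0,b)S$. Hence $T_{(b,a)} = T_{(0,b)}T_{(1,a/b)}$.
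\end{proof}

\subsection{Krull rings}

The domain $R$ is a \emph{Krull ring} if it is the intersection of the rings of a family of discrete valuations of $Q$, all but finitely many of which vanish at any given element of $Q\reg$. In that case, let $\cP$ be the set of prime ideals of height one, with normalized valuations $v_\mfp$. We quote the following from \cite[Chapitre~VII, \S~1]{Bou}.
\begin{enumerate}
\item[(D1)] The divisorial ideals, i.e., the non-zero intersections of non-empty families of principal fractional ideals, are exactly the sets
\[
 \mfa(n) = \{x \in Q : v_\mfp(x) \geq n_\mfp \text{ for all } \mfp \in \cP\}, \qquad n \in \textstyle\bigoplus_\cP \Zz .
\]
The ideal $\mfa(n)$ determines $n$, and $\mfa(0) = R$, $(R:\mfa(n)) = \mfa(-n)$. Addition of the $n$'s makes the divisorial ideals a group, and $C(R)$ is its quotient by the principal ones.
\item[(D2)] Every divisorial ideal is an intersection of two principal fractional ideals.
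\item[(D3)] Given a finite set $F \subseteq \cP$ and integers $n_\mfp$ for $\mfp \in F$, there is $x \in Q\reg$ with $v_\mfp(x) = n_\mfp$ for $\mfp \in F$ and $v_\mfp(x) \geq 0$ for $\mfp \notin F$.
\end{enumerate}

\begin{lemma}
\label{krull}
Let $R$ be a Krull ring. Then $Q\reg \backslash \cI = C(R)$, we have $Q\reg_I = R^*$ for all $I \in \cI$, and the independence condition holds.
\end{lemma}
\begin{proof}
By (D2), $\cI$ is the set of all divisorial ideals, which gives the first claim. By (D1), $a\mfa(n) = \mfa(n)$ holds if and only if all $v_\mfp(a)$ vanish, i.e., $a \in R^*$. Finally, suppose $\mfa(m_i) \subsetneq \mfa(n)$ for $1 \leq i \leq k$. For each $i$, choose a prime $\mfp_i$ at which $m_i$ exceeds $n$. Applying (D3) to $n$ and $F = \{\mfp_1, \dots, \mfp_k\} \cup \operatorname{supp}(n)$, we get an element of $\mfa(n)$ lying in no $\mfa(m_i)$.
\end{proof}

\section{K-theory}
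\label{sec-K}

\begin{theorem}
\label{K}
Let $R$ be a countable integral domain satisfying the independence condition, and let $P = R \rtimes R\reg$. Then, for $\sigma = \pm 1$,
\[
 K_*(C^*_\lambda(P^\sigma)) \cong \bigoplus_{[I] \in Q\reg \backslash \cI} K_*\big(C^*(I^\sigma \rtimes Q\reg_I)\big).
\]
\end{theorem}

We assume independence from now on and prepare the proof with two lemmas. The group $G$ acts on $\ell^2\cJ$ by permutation unitaries $w_g$, and on the compact operators $\cK = \cK(\ell^2\cJ)$ by conjugation. For $X \in \cJ$, let $\theta_X \in \cK$ be the projection onto the basis vector at $X$, and let $\delta_X \in c_0(\cJ)$ be the characteristic function of $\{X\}$.

A \emph{pair} $(H,\cY)$ will mean a subgroup $H \subseteq G$ together with an $H$-invariant family $\cY \subseteq \cJ$ such that $\cY \cup \{\emptyset\}$ is closed under pairwise intersections. Then $D_\cY = \overline{\operatorname{span}}\,\{E_X : X \in \cY\}$ is an $H$-invariant C*-subalgebra of $D$. Since the $\theta_X$ are pairwise orthogonal, there is an $H$-equivariant homomorphism
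\[
 \Phi_\cY \colon c_0(\cY) \to \cK \otimes D_\cY, \qquad \delta_X \mapsto \theta_X \otimes E_X .
\]
We call the pair \emph{good} if $\Phi_\cY \rtimes H$ is a K-isomorphism. By (F1), the union of a family of good pairs which is directed under inclusion is good. Our task is to show that $(G,\cJ)$ is good.

\begin{lemma}
\label{dcc}
A pair $(H,\cZ)$ is good if $\cZ$ contains no infinite strictly decreasing sequence.
\end{lemma}
\begin{proof}
Call $\cY \subseteq \cZ$ \emph{hereditary} if every member of $\cZ$ which is contained in a member of $\cY$ belongs to $\cY$. Consider the $H$-invariant hereditary families $\cY$ for which $(H,\cY)$ is good. The empty family is one of them, and they are closed under unions of chains. By Zorn's lemma there is a maximal one, $\cY$.

Suppose that $\cY \neq \cZ$. The set $\cM$ of minimal members of $\cZ \setminus \cY$ is then non-empty and $H$-invariant, and $\cY' = \cY \cup \cM$ is hereditary. As $\cY$ is hereditary, $D_\cY$ is an ideal of $D_{\cY'}$. The quotient is generated by the images of the projections $E_X$ with $X \in \cM$.

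These images are pairwise orthogonal, since by minimality the intersection of two different members of $\cM$ is empty or lies in $\cY$. They are also non-zero. Indeed, let $X \in \cM$, and let $f$ be a linear combination of $E_{Y_1}, \dots, E_{Y_n}$ with $Y_i \in \cY$. Each $X \cap Y_i$ is a proper subset of $X$, because $X \notin \cY$. By Lemma~\ref{J}(c), $f$ vanishes at some point of $X$, so $\|E_X - f\| \geq 1$.

Thus $D_{\cY'}/D_\cY \cong c_0(\cM)$, and we have an $H$-equivariant commutative diagram with exact rows
\[
\minCDarrowwidth 16pt
\begin{CD}
 0 @>>> c_0(\cY) @>>> c_0(\cY') @>>> c_0(\cM) @>>> 0\\
 @. @VV{\Phi_\cY}V @VV{\Phi_{\cY'}}V @VV{\Psi}V @.\\
 0 @>>> \cK \otimes D_\cY @>>> \cK \otimes D_{\cY'} @>>> \cK \otimes c_0(\cM) @>>> 0
\end{CD}
\]
in which $\Psi(\delta_X) = \theta_X \otimes \delta_X$. Put $B = \cK \otimes c_0(\cM)$ and $p = \sum_{X \in \cM} \theta_X \otimes \delta_X$. Then $p$ is a full, $H$-invariant multiplier projection of $B$, and $\Psi$ is an isomorphism onto $pBp$. Hence $\Psi \rtimes H$ is an isomorphism onto the full corner $p(B \rtimes H)p$, and so a K-isomorphism by (F3). Taking crossed products by $H$ in the diagram and applying (F2), we find that $(H,\cY')$ is good. This contradicts the maximality of $\cY$.
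\end{proof}

\begin{lemma}
\label{base}
Let $\mu$ be the torsion subgroup of $Q\reg$. Then $(Q \rtimes \mu, \cJ)$ is good.
\end{lemma}
\begin{proof}
Take a finite subgroup $\nu \subseteq \mu$ and a finite set $F \subseteq Q\reg$ with $\nu F = F$. Let $L \subseteq Q$ be the additive group generated by $F$. Let $\cZ$ consist of the non-empty finite intersections of the sets
\[
 (b,a)S = X(b,a^\sigma R), \qquad b \in L,\ a \in F.
\]
The set $L \times F$ is stable under left multiplication by $L \rtimes \nu$, so $(L \rtimes \nu, \cZ)$ is a pair. As $\nu$ and $F$ vary, these pairs form a directed family with union $(Q \rtimes \mu, \cJ)$. By Lemma~\ref{dcc} and Lemma~\ref{J}(a), it suffices to show that for every sequence $X_1 \supseteq X_2 \supseteq \dotsb$ in $\cZ$, the decreasing sequence of ideals $I_{X_k}$ is eventually constant.

If $\sigma = 1$, then by \eqref{cap+} each $I_{X_k}$ is an intersection of ideals $aR$ with $a \in F$. There are only finitely many such intersections.

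If $\sigma = -1$, then $a^\sigma R = (R:a)$, so by \eqref{cap-} we have $I_{X_k} = (R:M_k)$ for some subset $M_k \subseteq L$. As these ideals decrease, $I_{X_k} = (R:L_k)$, where $L_k$ is the subgroup of $L$ generated by $M_1 \cup \dots \cup M_k$. The increasing sequence $(L_k)$ is eventually constant, because $L$ is a finitely generated abelian group.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{K}]
Let $\Gamma \subseteq Q\reg$ be generated by $\mu$ and finitely many further elements. Then $\Gamma/\mu$ is finitely generated and torsion-free, so $\Gamma = \mu \times \Zz^n$ for some $n$, and $Q \rtimes \Gamma = (Q \rtimes \mu) \rtimes \Zz^n$. Thus $\Phi_\cJ \rtimes (Q \rtimes \Gamma)$ arises from $\Phi_\cJ \rtimes (Q \rtimes \mu)$ by $n$ successive crossed products with $\Zz$. By Lemma~\ref{base} and (F4), the pair $(Q \rtimes \Gamma, \cJ)$ is good. The directed union $(G,\cJ)$ of these pairs is therefore good, and so
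\[
 K_*(c_0(\cJ) \rtimes G) \cong K_*((\cK \otimes D) \rtimes G).
\]

It remains to identify the two sides. The formula $(k \otimes d)u_g \mapsto kw_g \otimes du_g$ defines an isomorphism $(\cK \otimes D) \rtimes G \cong \cK \otimes (D \rtimes G)$. By Lemmas~\ref{corner} and~\ref{toeplitz} and (F3), the right-hand side is $K_*(C^*_\lambda(S))$.

For the left-hand side, let $X$ run through representatives of $G \backslash \cJ$, with stabilizers $G_X$. Then $\sum_X \delta_X$ is a full multiplier projection of $c_0(\cJ) \rtimes G$. For representatives $X$ and $Y$, we have $\delta_X u_g \delta_Y = 0$ unless $X = Y$ and $g \in G_X$. So the corresponding corner is $\bigoplus_X C^*(G_X)$, and the left-hand side is $\bigoplus_X K_*(C^*(G_X))$ by (F3) and (F1). Lemma~\ref{J}(b) now gives the formula.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
By Lemma~\ref{krull}, Theorem~\ref{K} applies, with the $\mfa_\mfk$ as representatives of $Q\reg \backslash \cI$ and with $Q\reg_I = R^*$. The case $\sigma = 1$ is the first formula. By (D1), $(R:\mfa_\mfk)$ lies in the class $\mfk^{-1}$, so it equals $c\,\mfa_{\mfk^{-1}}$ for some $c \in Q\reg$. Then $(b,a) \mapsto (cb,a)$ is an isomorphism $\mfa_{\mfk^{-1}} \rtimes R^* \to (R:\mfa_\mfk) \rtimes R^*$, and the case $\sigma = -1$ gives the second formula. The substitution $\mfk \mapsto \mfk^{-1}$ identifies the two direct sums.
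\end{proof}

\begin{remark}
In Lemma~\ref{base}, the restriction to finitely generated groups of translations is needed for the right algebra. If $\sigma = -1$ and $c \in R\reg$ is not a unit, then the sets $S \cap (c^{-k},1)S = X(0,c^kR)$ decrease strictly. So the chain condition already fails for the family generated by the $Q$-orbit of $S$.
\end{remark}

\begin{remark}
Since $\theta_Xw_g = \theta_X$ for $g \in G_X$, our isomorphism is induced on the summand at $X$ by the homomorphism $C^*(G_X) \to D \rtimes G$, $g \mapsto E_Xu_g$. Taking $X = S$, we see that the class of the unit of $C^*(R \rtimes R^*)$ goes to the class of the unit of $C^*_\lambda(S)$. Moreover, a domain containing an infinite field satisfies the independence condition, because a vector space over such a field is not a finite union of proper subspaces. This recovers the K-theoretic assertions of \cite[Theorem~1.4]{Li1}.
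\end{remark}

\end{document}
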